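\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\epsilon}

\title{A short proof of the convergence rates of incomplete Taylor schemes
for Young equations and fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the almost sure and $L_p$-rates of
convergence found by Hu, Liu and Nualart for incomplete Taylor schemes. On the
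grid, every such scheme is an Euler scheme for an enlarged driving signal, and
the exact solution satisfies the same recursion up to an additive perturbation.
Young's inequality then bounds the error by unweighted sums of the omitted
multiple integrals, and both rates follow from this one bound. The proof needs
no shuffle identities, fundamental solution, fractional calculus or a priori
estimate of the numerical solution. It also removes the hierarchical assumption
on the scheme and, in the $L_p$-result, the localization and one derivative of
the vector fields. The modified Taylor scheme is covered by the same argument.
Its rate contains one more term than was originally stated, and we show that
this term is necessary.
\end{abstract}

\section{Introduction}

Let $x=(x^1,\dots,x^m)$ be a path on $[0,T]$ whose $j$th component is H\"older
continuous of order $\beta_j\in(1/2,1]$, and put $\beta=\min_j\beta_j$. We are
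concerned with the Young equation
\begin{equation}\label{eq}
dy_t=\sum_{j=1}^m V_j(y_t)\,dx^j_t,\qquad t\in[0,T],\quad y_0\in\RR^d .
\end{equation}
For $V\in C_b^2$ it has exactly one $\beta$-H\"older solution (see
\cite{Ly,NR}). Here $C^k_b$ means that a function and its derivatives up to
order $k$ are continuous and bounded.

We first describe the schemes introduced by Hu, Liu and Nualart \cite{HLN}. Let
$\Gamma$ be the set of multi-indices $\gamma=(\gamma_1,\dots,\gamma_r)$ of any
length $|\gamma|=r\ge1$ with entries in $\{1,\dots,m\}$. Starting from
$V_1,\dots,V_m$, define
\[
V_{(j,\gamma)}=\sum_{i=1}^dV_j^i\,\partial_iV_\gamma,\qquad
x^\gamma_{s,t}=\int_{s<u_1<\dots<u_r<t}dx^{\gamma_1}_{u_1}\cdots dx^{\gamma_r}_{u_r}.
\]
Put $h=T/n$, $t_k=kh$ and $\Pi=\{t_0,\dots,t_n\}$. Given disjoint finite sets
$\wG,\Gamma'\subset\Gamma$, not both empty, set $y^n_0=y_0$ and
\begin{equation}\label{scheme}
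y^n_t=y^n_{t_k}+\sum_{\gamma\in\wG}V_\gamma(y^n_{t_k})\,x^\gamma_{t_k,t}
+\sum_{\gamma\in\Gamma'}V_\gamma(y^n_{t_k})\,D_\gamma(t-t_k),
\qquad t\in[t_k,t_{k+1}],
\end{equation}
where the $D_\gamma$ are deterministic functions with $|D_\gamma(t)|\le Ct$.
This is the \emph{incomplete Taylor scheme} if $\Gamma'=\emptyset$, and a
\emph{modified Taylor scheme} otherwise. Throughout the paper,
\begin{equation}\label{standing}
\Lambda=\wG\cup\Gamma',\qquad N=\max_{\gamma\in\Lambda}|\gamma|,
\qquad V\in C_b^{N+1}.
\end{equation}
Thus $V_\gamma\in C_b^2$ for $|\gamma|\le N$, and $V_\gamma\in C_b^1$ for
$|\gamma|=N+1$.

The complete scheme, $\wG=\{\gamma:|\gamma|\le N\}$, is treated in
\cite[Section 10.3]{FV}, following Davie \cite{Da}. One transports each local
error by the flow of \eqref{eq}, proves that the flow is Lipschitz, and adds
absolute values. That argument adapts to the pathwise rate of incomplete
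schemes, but it does not see the cancellations that occur when $x$ is a
fractional Brownian motion (fBm). Such cancellations were exploited in
\cite{GN} for scalar equations and in \cite{HLN1,LT} for the modified Euler
scheme; see \cite{SLWW} for recent work on schemes of low order with singular
drift.

For general sets $\wG$ with a hierarchical structure, \cite[Theorems 4.5 and
6.3]{HLN} give an almost sure rate $n^{-\theta}$ and a localized $L_p$-rate
$n^{-\rho}$, with the exponents recalled in \eqref{theta} and \eqref{rho}. The
proof substitutes the scheme into the equation and computes the resulting error
function, by means of shuffle-type permutations, a generalized Leibniz rule and
a fundamental solution. We know of no other proof of the $L_p$-rate in this
generality.

\smallskip
\noindent{\bf Question 1.} Can both rates be obtained without computing the
error function?
\smallskip

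They can, if one substitutes the solution into the scheme instead. The only
expansion needed is then the ordinary Taylor expansion of $y$. On $\Pi$, the
recursion \eqref{scheme} is an Euler scheme whose driving signal has one
component for each $\gamma\in\Lambda$, and this signal is $\beta$-H\"older
uniformly in $n$. The solution satisfies the same recursion with an additive
perturbation. A stability estimate for the Euler scheme therefore handles all
orders and all sets $\wG$ at once (Proposition \ref{main}). We deduce the two
theorems of \cite{HLN}, with weaker hypotheses and stronger conclusions, as
Theorems \ref{thm-as} and \ref{thm-lp}.

\smallskip
\noindent{\bf Question 2.} Does this argument also explain the gain from the
deterministic terms in \eqref{scheme}?
\smallskip

It does: these terms center the perturbation, and Theorem \ref{thm-lp} includes
them. The resulting rate has one more term than the rate stated, with the proof
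omitted, in \cite[Theorem 6.12]{HLN}. This term is negligible in the examples
given there, but Example \ref{counter} shows that it cannot be dropped in
general.

The analytic tools that we use are not new. Davie \cite{Da} analyzed Euler
schemes directly on the grid, and Chouk and Gubinelli \cite[Section 2.3]{CG}
estimated the Euler error in a discrete H\"older norm. Bayer, Friz and Tapia
\cite{BFT} proved stability of Young difference equations. Our Lemma
\ref{stab} is an estimate of this type. Its closest relative is the
continuous-time result of Long \cite[Proposition 2]{Lo} on additive
perturbations, which is proved with the same decomposition and is used there to
avoid a fundamental solution in an averaging problem. The treatment of weighted
sums by discrete Young or sewing estimates appears in \cite{LT,AN}. The use of
positive correlations to replace a simplex by a cube in Lemma \ref{cov} is due
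to \cite[Section 5.3]{HLN}. Our contribution is to reduce the general theorems
to these few steps. Apart from basic Young calculus, we quote only the four
textbook facts listed in Section \ref{sec-gauss}.

Section \ref{sec-taylor} expands the solution, and Section \ref{sec-error}
proves the error bound. The almost sure rate is read off in Section
\ref{sec-as}. Section \ref{sec-gauss} estimates sums of multiple integrals of
fBm, and Section \ref{sec-lp} gives the $L_p$-rates. The appendix recalls the
proof of Young's inequality. Constants $C$ may change from one occurrence to the
next, but never depend on $n$ or on the path $x$.

\section{Multiple integrals and the expansion of the solution}\label{sec-taylor}

A \emph{block} is a set of two or more consecutive points of $\Pi$. Let $I$ be
a block or a closed subinterval of $[0,T]$, and let $|I|$ be its diameter. For
$0<a\le1$ we use the scale-free seminorm
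\[
[g]_{a,I}=|I|^a\sup_{u<v\text{ in }I}\frac{|g_v-g_u|}{(v-u)^a}.
\]
It is nondecreasing in $a$ and in $I$, and it bounds the oscillation of $g$ on
$I$. On a block, $[g]_{1,I}$ is the number of steps times the size of the
largest step. The usual H\"older seminorm on $[0,T]$ is written $\|g\|_a$.

On an interval, $\int g\,dw$ is the Young integral. On a block it means the sum
\[
\int_s^tg\,dw=\sum_{s\le t_k<t}g_{t_k}(w_{t_{k+1}}-w_{t_k}).
\]
In both cases Young's inequality holds (see the appendix): if $a+b>1$ and
$s=\min I$, then
\begin{equation}\label{young}
\Big[\int_s^\cdot g\,dw\Big]_{b,I}\le C\big(|g_s|+[g]_{a,I}\big)[w]_{b,I}.
\end{equation}
Applying it $r$ times on $I=[s,t]$, with $a=b=\beta$, gives
\begin{equation}\label{iter}
\Big|\int_{s<u_1<\dots<u_r<t}g_{u_1}\,dx^{\gamma_1}_{u_1}\cdots dx^{\gamma_r}_{u_r}\Big|
\le C\big(|g_s|+[g]_{\beta,I}\big)\prod_{i=1}^r[x^{\gamma_i}]_{\beta,I}.
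\end{equation}
Put
\[
L=1+\|x\|_\beta^{1/\beta},\qquad
\beta_\gamma=\beta_{\gamma_1}+\dots+\beta_{\gamma_r}.
\]
Then $[x^j]_{\beta,I}$ is at most $(L|I|)^\beta$, and also at most
$\|x^j\|_{\beta_j}|I|^{\beta_j}$. Taking $g=1$, we get
\begin{equation}\label{mult}
|x^\gamma_{s,t}|\le C\big(L(t-s)\big)^{|\gamma|\beta},\qquad
|x^\gamma_{s,t}|\le C(t-s)^{\beta_\gamma}\prod_{i}\|x^{\gamma_i}\|_{\beta_{\gamma_i}}.
\end{equation}

The following expansion is standard.

\begin{lemma}\label{taylor}
For every $I=[s,t]\subset[0,T]$ we have
$[y]_{\beta,I}\le C\big((L|I|)^\beta+L|I|\big)$, and
\[
y_t-y_s=\sum_{|\gamma|\le N+1}V_\gamma(y_s)\,x^\gamma_{s,t}+Q_{s,t},
\qquad |Q_{s,t}|\le CL^{N+2}(t-s)^{(N+2)\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq} and \eqref{young},
$[y]_{\beta,I}\le C(1+[y]_{\beta,I})(L|I|)^\beta$ on every interval. So there
is a constant $c>0$ such that $|y_v-y_u|\le C(L(v-u))^\beta$ whenever
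$0<L(v-u)\le c$. A longer interval $[u,v]$ splits into at most $2L(v-u)/c$ such
pieces, and then $|y_v-y_u|\le CL(v-u)$. This proves the first claim.

For $|\gamma|\le N$ the chain rule reads
$V_\gamma(y_u)=V_\gamma(y_s)+\sum_j\int_s^uV_{(j,\gamma)}(y_v)\,dx^j_v$.
Inserting it $N$ times into \eqref{eq} gives the expansion, with
\[
Q_{s,t}=\sum_{|\gamma|=N+1}\int_{s<u_1<\dots<u_{N+1}<t}
\big(V_\gamma(y_{u_1})-V_\gamma(y_s)\big)\,
dx^{\gamma_1}_{u_1}\cdots dx^{\gamma_{N+1}}_{u_{N+1}}.
\]
By \eqref{iter}, $|Q_{s,t}|\le C[y]_{\beta,I}(L|I|)^{(N+1)\beta}$, and by the
first claim $[y]_{\beta,I}\le CL|I|^\beta$.
\end{proof}

\section{A bound for the error function}\label{sec-error}

Let $\xi^\gamma_{s,t}$ be the coefficient that the scheme uses in place of
$x^\gamma_{s,t}$, and let $\Delta^\gamma_{s,t}$ be what it leaves out:
\[
\xi^\gamma_{s,t}=\begin{cases}
x^\gamma_{s,t},&\gamma\in\wG,\\
D_\gamma(t-s),&\gamma\in\Gamma',\\
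0,&\gamma\notin\Lambda,\end{cases}
\qquad\qquad \Delta^\gamma_{s,t}=x^\gamma_{s,t}-\xi^\gamma_{s,t}.
\]
Write $\xi=(\xi^\gamma)_{\gamma\in\Lambda}$, and let $f\in C_b^2$ be the matrix
with columns $V_\gamma$, $\gamma\in\Lambda$. Put $\ep=y-y^n$ and
$g=f(y)-f(y^n)$. Subtracting \eqref{scheme} from the expansion in Lemma
\ref{taylor}, we find for $t\in[t_k,t_{k+1}]$
\begin{equation}\label{rec}
\ep_t=\ep_{t_k}+g_{t_k}\xi_{t_k,t}+R_{t_k,t},\qquad
R_{s,t}=\sum_{|\gamma|\le N+1}V_\gamma(y_s)\Delta^\gamma_{s,t}+Q_{s,t}.
\end{equation}
Define paths on $\Pi$ by
\[
X_{t_l}=\sum_{k<l}\xi_{t_k,t_{k+1}},\qquad
Z^\gamma_{t_l}=\sum_{k<l}\Delta^\gamma_{t_k,t_{k+1}},\qquad
\cR_{t_l}=\sum_{k<l}R_{t_k,t_{k+1}}.
\]
On $\Pi$, the scheme is the Euler scheme $y^n=y_0+\int_0^\cdot f(y^n)\,dX$, and
\eqref{rec} becomes
\begin{equation}\label{erreq}
\ep=\int_0^\cdot g\,dX+\cR .
\end{equation}
From now on we fix $\lambda\in(1-\beta,1/2)$.

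\begin{lemma}\label{stab}
There is $\delta\in(0,1]$, independent of $n$ and $x$, such that for every
block $I$ with $L|I|\le\delta$ and first point $s$,
\[
\max_I|\ep|\le2|\ep_s|+2[\cR]_{\lambda,I}.
\]
\end{lemma}

\begin{proof}
Suppose that $L|I|\le\delta\le1$, so that $Lh\le1$. By \eqref{mult} and
$2\beta>1$, each component of $X$ either has the increments of some $x^j$ or
has steps bounded by $CLh$. Hence $[X]_{\beta,I}\le C\delta^\beta$. Also
$[y]_{\lambda,I}\le C$ by Lemma \ref{taylor}.

For $u,v\in I$, the function $\varphi(z)=f(z)-f(z-\ep_u)$ has Lipschitz
constant at most $C|\ep_u|$. Therefore
\begin{align*}
|g_v-g_u|&=\big|\varphi(y_v)-\varphi(y_u)+f(y_v-\ep_u)-f(y_v-\ep_v)\big|\\
&\le C|\ep_u|\,|y_v-y_u|+C|\ep_v-\ep_u|.
\end{align*}
The number $E=|\ep_s|+[\ep]_{\lambda,I}$ is finite and bounds $\max_I|\ep|$, so
this gives $|g_s|+[g]_{\lambda,I}\le CE$. Now \eqref{erreq} and \eqref{young},
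with $(a,b)=(\lambda,\beta)$, yield
\[
E\le|\ep_s|+C\delta^\beta E+[\cR]_{\lambda,I},
\]
where $C$ does not depend on $\delta$. Choose $\delta$ with
$C\delta^\beta\le1/2$.
\end{proof}

We measure the omitted terms by the quantities
\[
S_\gamma=[Z^\gamma]_{\lambda,\Pi}
+\max_k\sup_{t\in[t_k,t_{k+1}]}|\Delta^\gamma_{t_k,t}|.
\]
They involve neither $y$ nor $y^n$, and they vanish for $\gamma\in\wG$.

\begin{prop}\label{main}
Under \eqref{standing}, for every $n\ge1$,
\[
\sup_{t\in[0,T]}|y_t-y^n_t|\le e^{CL}A,\qquad\text{where}\quad
A=\sum_{|\gamma|\le N+1}S_\gamma+n^{1-(N+2)\beta}.
\]
\end{prop}

\begin{proof}
The path $\cR$ is the sum of the paths $\int_0^\cdot V_\gamma(y)\,dZ^\gamma$,
$|\gamma|\le N+1$, and of a path with $n$ steps $Q_{t_k,t_{k+1}}$. By Lemma
\ref{taylor} and \eqref{young}, now with $(a,b)=(\beta,\lambda)$,
\[
[\cR]_{\lambda,\Pi}+\max_k\sup_{t\in[t_k,t_{k+1}]}|R_{t_k,t}|\le CL^{N+2}A.
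\]
Consequently the inequality
\begin{equation}\label{step}
|\ep_t|\le Ce^{Lh}|\ep_s|+CL^{N+2}A
\end{equation}
holds in two situations. By Lemma \ref{stab}, it holds for $s<t$ in $\Pi$ with
$L(t-s)\le\delta$. By \eqref{rec}, it holds for $s=t_k$ and
$t\in[t_k,t_{k+1}]$, since $|g|\le C|\ep|$ and \eqref{mult} gives
$|\xi_{t_k,t}|\le Ce^{Lh}$.

Cut $\Pi$ into blocks of $\nu=\lceil\delta/(2Lh)\rceil$ steps, where adjacent
blocks share an endpoint and the last one may be shorter. Either $\nu=1$ or
$L\nu h\le\delta$, so \eqref{step} applies within each block. The number
$K=\lceil n/\nu\rceil$ of blocks satisfies $K\le CL$ and $Kh\le T$. Since
$\ep_0=0$, iteration gives
\[
\max_\Pi|\ep|\le K(Ce^{Lh})^KL^{N+2}A\le e^{CL}A.
\]
One more use of \eqref{step} covers the times outside $\Pi$.
\end{proof}

\section{Almost sure rate for the incomplete Taylor scheme}\label{sec-as}

The almost sure exponent of \cite{HLN} is
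\begin{equation}\label{theta}
\theta=\min\{\beta_\gamma-1:\gamma\in\Gamma\setminus\wG\}.
\end{equation}

\begin{theorem}\label{thm-as}
Let $\wG$ be any nonempty finite subset of $\Gamma$, let $\Gamma'=\emptyset$,
and let $V\in C_b^{N+1}$. Then
\[
\sup_{t\in[0,T]}|y_t-y^n_t|\le
C\Big(1+\max_j\|x^j\|_{\beta_j}\Big)^{N+1}
\exp\big(C\|x\|_\beta^{1/\beta}\big)\,n^{-\theta}.
\]
\end{theorem}

\begin{proof}
For $\gamma\notin\wG$ we have $\Delta^\gamma=x^\gamma$. Since
$[Z^\gamma]_{\lambda,\Pi}\le[Z^\gamma]_{1,\Pi}$, the second bound in
\eqref{mult} gives
$S_\gamma\le Cn^{1-\beta_\gamma}\prod_i\|x^{\gamma_i}\|_{\beta_{\gamma_i}}$.
Moreover $\theta\le(N+1)\beta-1$, because $\wG$ has no element of length $N+1$.
Apply Proposition \ref{main}.
\end{proof}

\begin{remark}
The factor in front of $n^{-\theta}$ is at most
\[
C\exp\Big(C\|x\|_\beta^{1/\beta^2+(N-1)/\beta}+C\sum_j\|x^j\|_{\beta_j}\Big),
\]
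which is the constant in \cite[Theorem 4.5]{HLN}. So that theorem follows, and
its hierarchical assumption on $\wG$ is not needed.
\end{remark}

\section{$L_p$-estimates for sums of multiple integrals}\label{sec-gauss}

From now on $n\ge2$ and $x=B$, where $B^1_t=t$, $H_1=1$, and $B^2,\dots,B^m$
are independent fBms with Hurst parameters $H_j\in(1/2,1)$. The proofs are
unchanged if the component $B^1$ is absent. We use the following facts.

\begin{itemize}
\item[(F)] \emph{Fernique's theorem} \cite{Fe}. If $0<b<H_j$, then
$\EE\exp(c\|B^j\|_b^2)<\infty$ for some $c>0$.
\item[(W)] \emph{Wick's formula} \cite[Theorem 1.28]{Ja}. The mean of a product
of centered jointly Gaussian variables is the sum, over all pairings of the
factors, of the products of the covariances of the pairs.
\item[(H)] \emph{Hypercontractivity} \cite[Theorem 5.10]{Ja}. If $F$ is an
$L_2$-limit of polynomials of degree at most $r$ in a Gaussian family, then
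$\|F\|_{L_p}\le C_{p,r}\|F\|_{L_2}$ for $1\le p<\infty$.
\item[(K)] \emph{Kolmogorov's criterion} \cite[Appendix A]{FV}. If a continuous
process satisfies $\|U_t-U_s\|_{L_p}\le M|t-s|^{1/2}$ on $[0,T]$, and
$0<\lambda<1/2-1/p$, then $\big\|\|U\|_\lambda\big\|_{L_p}\le C_{p,\lambda,T}M$.
\end{itemize}

Call $\gamma$ \emph{even} or \emph{odd} according to the parity of
$\#\{i:\gamma_i\ne1\}$. Put $H_\gamma=\sum_iH_{\gamma_i}$ and
$\bar H_\gamma=\max\{H_{\gamma_i}:\gamma_i\ne1\}$, with $\bar H_\gamma=1/2$ if
all entries equal $1$. Finally, let $q=1$ if $\gamma$ is odd and $q=2$ if
$\gamma$ is even.

\begin{lemma}\label{cov}
The variables $F_k=B^\gamma_{t_k,t_{k+1}}$ are $L_2$-limits of polynomials of
degree at most $|\gamma|$ in $B$, and
\[
0\le\operatorname{Cov}(F_k,F_l)\le
Ch^{2H_\gamma}(1+|k-l|)^{q(2\bar H_\gamma-2)}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the piecewise linear interpolation of $B$ along a refinement of
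$\Pi$. We have $\|W\|_b\le3\|B\|_b$ for all $b<\min_jH_j$, and $W\to B$
uniformly as the mesh tends to zero. Hence $W\to B$ in each of these seminorms.
By multilinearity, \eqref{iter}, (F) and dominated convergence,
$W^\gamma_{t_k,t_{k+1}}\to F_k$ in $L_2$. This proves the first claim and
reduces the second to the same bound for $W$.

The covariance of $W^\gamma_{t_k,t_{k+1}}$ and $W^\gamma_{t_l,t_{l+1}}$ is the
integral of
\[
\operatorname{Cov}\Big(\prod_i\dot W^{\gamma_i}_{u_i},\
\prod_i\dot W^{\gamma_i}_{v_i}\Big)
\]
over a product of two simplices. By (W), the integrand is a sum over those
pairings of the Gaussian factors in which some pair joins the two products. The
number of joining pairs has the parity of $\gamma$, so it is at least $q$.

Increments of an fBm with $H_j>1/2$ are positively correlated, so every term in
this sum is nonnegative. We may therefore enlarge the simplices to the cubes
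$[t_k,t_{k+1}]^{|\gamma|}$ and $[t_l,t_{l+1}]^{|\gamma|}$. The integral of each
term then factorizes, and the factors are explicit because $W=B$ on $\Pi$. An
entry $1$ contributes $h$, and a pair with different entries contributes $0$. A
pair $(j,j)$ within one product contributes $h^{2H_j}$. With $i=k-l$, a joining
pair $(j,j)$ contributes
\[
\tfrac12h^{2H_j}\big(|i+1|^{2H_j}+|i-1|^{2H_j}-2|i|^{2H_j}\big)
\le Ch^{2H_j}(1+|i|)^{2\bar H_\gamma-2}.
\]
Multiplying these factors gives the bound.
\end{proof}

Define
\[
\sigma_n(H)=\begin{cases}
n^{-1/2},&H<3/4,\\
n^{-1/2}\sqrt{\log n},&H=3/4,\\
n^{2H-2},&H>3/4,\end{cases}
\qquad
\omega_n(\gamma)=\begin{cases}
n^{\bar H_\gamma-H_\gamma},&\gamma\text{ odd},\\
n^{1-H_\gamma}\sigma_n(\bar H_\gamma),&\gamma\text{ even}.\end{cases}
\]

\begin{prop}\label{sums}
Let $U^\gamma_{t_l}=\sum_{k<l}(F_k-\EE F_k)$. For $0<\lambda<1/2$ and
$1\le p<\infty$,
\[
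\big\|[U^\gamma]_{\lambda,\Pi}\big\|_{L_p}\le C\omega_n(\gamma).
\]
\end{prop}

\begin{proof}
For $s<t$ in $\Pi$, (H) and Lemma \ref{cov} give
\[
\|U^\gamma_t-U^\gamma_s\|_{L_p}^2
\le C(t-s)\,n^{1-2H_\gamma}\sum_{i=1}^ni^{\,q(2\bar H_\gamma-2)}
\le C(t-s)\,\omega_n(\gamma)^2 .
\]
The piecewise linear interpolation of $U^\gamma$ satisfies the same bound, with
a larger $C$, for all $s<t$ in $[0,T]$. We may assume that $p$ is large, and
then (K) applies.
\end{proof}

\section{$L_p$-rates of convergence}\label{sec-lp}

\subsection{The general estimate and the incomplete scheme}

The $L_p$-exponent of \cite{HLN} is
\begin{equation}\label{rho}
\rho_\Lambda=\min_{\gamma\in\Gamma\setminus\Lambda}\rho(\gamma),\qquad
\rho(\gamma)=\begin{cases}
H_\gamma-1,&\gamma\text{ even},\\
H_\gamma-\bar H_\gamma,&\gamma\text{ odd}.\end{cases}
\end{equation}
We take $D_\gamma(t)=\EE B^\gamma_{0,t}$. By stationarity of increments and
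scaling,
\[
\EE B^\gamma_{s,t}=D_\gamma(t-s)=D_\gamma(1)(t-s)^{H_\gamma}.
\]
For odd $\gamma$ this is zero, as one sees by changing the signs of
$B^2,\dots,B^m$. For even $\gamma$ we have $H_\gamma\ge1$, so
$|D_\gamma(t)|\le Ct$, as required in \eqref{scheme}.

\begin{theorem}\label{thm-lp}
Assume \eqref{standing}, and let all elements of $\Gamma'$ be even. Then for
$1\le p<\infty$,
\[
\Big\|\sup_{t\in[0,T]}|y_t-y^n_t|\Big\|_{L_p}\le
C\Big(n^{-\rho_\Lambda}
+\sum_{\gamma\in\Gamma'}n^{1-H_\gamma}\sigma_n(\bar H_\gamma)\Big).
\]
In particular, for the incomplete Taylor scheme the left-hand side is at most
$Cn^{-\rho_{\wG}}$.
\end{theorem}

\begin{proof}
Let $H_*=\min_jH_j$ and $\eta=(H_*-1/2)/(N+2)$. We apply Proposition \ref{main}
with $\beta_j=H_j-\eta>1/2$. Since $1/\beta<2$, the factor $e^{CL}$ has moments
of all orders by (F). By the Cauchy--Schwarz inequality, it is enough to bound
each term of $A$ in $L_{2p}$.

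We always have $\rho(\gamma)\le H_\gamma-1/2$, and $\Lambda$ has no element of
length $N+1$. Hence
\[
\rho_\Lambda\le(N+1)H_*-1/2=(N+2)\beta-1,
\]
which takes care of the last term of $A$.

Now let $\gamma\notin\wG$ and $|\gamma|\le N+1$. By \eqref{mult} and (F), the
second term in $S_\gamma$ has $L_{2p}$-norm at most
$Cn^{|\gamma|\eta-H_\gamma}\le Cn^{1/2-H_\gamma}\le C\omega_n(\gamma)$. For the
first term we use Proposition \ref{sums}.
\begin{itemize}
\item If $\gamma\in\Gamma'$, then $Z^\gamma=U^\gamma$, so
$\|S_\gamma\|_{L_{2p}}\le C\omega_n(\gamma)
=Cn^{1-H_\gamma}\sigma_n(\bar H_\gamma)$.
\item If $\gamma\notin\Lambda$, then $Z^\gamma-U^\gamma$ has constant steps
$D_\gamma(h)$, which vanish when $\gamma$ is odd. So for either parity
$\|S_\gamma\|_{L_{2p}}\le C\omega_n(\gamma)+n|D_\gamma(h)|
\le Cn^{-\rho(\gamma)}\le Cn^{-\rho_\Lambda}$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
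The case $\Gamma'=\emptyset$ contains \cite[Theorem 6.3]{HLN}. That theorem
assumes $V\in C_b^{N+2}$ and a hierarchical set $\wG$, and bounds the smaller
quantity $\sup_t\|\mathbf 1_{\{\|B\|_\beta<M\}}(y_t-y^n_t)\|_{L_p}$ by
$C_Mn^{-\rho_{\wG}}$.
\end{remark}

\subsection{The modified scheme}

Let $\rho>0$ be one of the values $\rho(\gamma)$, and let $\rho'$ be the next
larger one. The modified Taylor scheme of \cite{HLN} is \eqref{scheme} with
\begin{equation}\label{modsets}
\wG=\{\gamma:\rho(\gamma)<\rho\},\qquad
\Gamma'=\{\gamma:\rho(\gamma)=\rho\}.
\end{equation}

\begin{cor}\label{cor-mod}
Suppose that all elements of $\Gamma'$ in \eqref{modsets} are even. Put
$N_0=\max_{\gamma\in\wG}|\gamma|$ and $H=\max_{\gamma\in\Gamma'}\bar H_\gamma$,
and let $V\in C_b^{N_0+2}$. Then for $1\le p<\infty$,
\[
\Big\|\sup_{t\in[0,T]}|y_t-y^n_t|\Big\|_{L_p}
\le C\big(n^{-\rho}\sigma_n(H)+n^{-\rho'}\big).
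\]
\end{cor}

\begin{proof}
Deleting an entry from an even multi-index of length at least two strictly
lowers $\rho(\gamma)$, because all $H_j>1/2$. Hence $N\le N_0+1$, and Theorem
\ref{thm-lp} applies with $\rho_\Lambda=\rho'$.
\end{proof}

In \cite[Theorem 6.12]{HLN}, each entry $j\ge2$ is assumed to occur an even
number of times in each $\gamma\in\Gamma'$, which implies our parity
assumption. The localized error is there stated to be $O(n^{-\rho}\sigma_n(H))$.
Corollary \ref{cor-mod} proves this whenever $n^{\rho-\rho'}=O(\sigma_n(H))$.
The first example below is of this kind. The second shows that the statement
can fail otherwise.

\begin{example}
Suppose that there is no time component and that all Hurst parameters equal
$H$. For lengths $1,2,3,4,\dots$ the values of $\rho(\gamma)$ are
$0,\,2H-1,\,2H,\,4H-1,\dots$. Let $N_0$ be odd and $\rho=(N_0+1)H-1$. Then
$\wG=\{\gamma:|\gamma|\le N_0\}$, $\Gamma'=\{\gamma:|\gamma|=N_0+1\}$ and
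$\rho'=\rho+1$. The rate is therefore $n^{1-(N_0+1)H}\sigma_n(H)$. This covers
\cite[Examples 6.14 and 6.15]{HLN}, and for $N_0=1$ it is the rate of the
modified Euler scheme found in \cite{HLN1}.
\end{example}

\begin{example}\label{counter}
Take $m=2$, $H_2=0.7$ and $\rho=1.8$. The values of $\rho(\gamma)$ begin with
$0,\,0.4,\,1,\,1.4,\,1.8,\,2$. Thus $\rho'=2$ and $\Gamma'=\{(2,2,2,2)\}$, so
the parity assumption of \cite[Theorem 6.12]{HLN} holds. The set $\wG$ contains
$(1)$ and $(1,1)$, but not $(1,1,1)$.

Let $d=1$, $T=1$, $y_0=1$ and $V_2=0$, and choose $V_1\in C_b^\infty$ with
$V_1(z)=z$ on $[0,3]$. Then $V_\gamma=0$ whenever $\gamma$ has an entry $2$.
The error is deterministic, and
\[
y_1-y^n_1=e-\Big(1+\frac1n+\frac1{2n^2}\Big)^n\sim\frac{e}{6n^2}.
\]
This has the exact order $n^{-\rho'}$, whereas
$n^{-\rho}\sigma_n(0.7)=n^{-2.3}$. So the second term in Corollary
\ref{cor-mod} cannot be removed, even after localization to a fixed event of
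positive probability.
\end{example}

\section{Appendix}

For completeness we recall Young's argument \cite{Yo} for \eqref{young}. Take
points $u=u_0<\dots<u_l=v$ of $I$, and consider the sum
$\sum_{i<l}g_{u_i}(w_{u_{i+1}}-w_{u_i})$. If $l\ge2$, some interior point
satisfies $u_{i+1}-u_{i-1}\le2(v-u)/(l-1)$. Deleting it changes the sum by
\[
\big|(g_{u_i}-g_{u_{i-1}})(w_{u_{i+1}}-w_{u_i})\big|
\le[g]_{a,I}[w]_{b,I}\Big(\frac{2(v-u)}{(l-1)|I|}\Big)^{a+b}.
\]
These bounds are summable in $l$, because $a+b>1$. When all interior points
have been deleted, what remains is $g_u(w_v-w_u)$. Since
$|g_u|\le|g_s|+[g]_{a,I}$ and $v-u\le|I|$, the original sum has norm at most
\[
C\big(|g_s|+[g]_{a,I}\big)[w]_{b,I}\Big(\frac{v-u}{|I|}\Big)^b,
\]
with $C$ depending only on $a+b$. This is \eqref{young} for a block. For an
interval, let the mesh tend to zero.

\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. An interpolation of discrete rough
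differential equations and its applications to analysis of error distributions.
arXiv:2302.03912.

\bibitem{BFT} C. Bayer, P. K. Friz and N. Tapia. Stability of deep neural
networks via discrete rough paths. arXiv:2201.07566.

\bibitem{CG} K. Chouk and M. Gubinelli. Nonlinear PDEs with modulated
dispersion I: Nonlinear Schr\"odinger equations. arXiv:1303.0822.

\bibitem{Da} A. M. Davie. Differential equations driven by rough paths: an
approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).

\bibitem{Fe} X. Fernique. Int\'egrabilit\'e des vecteurs gaussiens.
\emph{C. R. Acad. Sci. Paris} 270 (1970), A1698--A1699.

\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GN} M. Gradinaru and I. Nourdin. Milstein's type schemes for
fractional SDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009),
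1085--1098.

\bibitem{HLN1} Y. Hu, Y. Liu and D. Nualart. Rate of convergence and asymptotic
error distribution of Euler approximation schemes for fractional diffusions.
\emph{Ann. Appl. Probab.} 26 (2016), 1147--1207.

\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart. Taylor schemes for rough
differential equations and fractional diffusions. arXiv:1510.08732. Statements
and numbering refer to the version of October 2015.

\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University
Press, 1997.

\bibitem{LT} Y. Liu and S. Tindel. First-order Euler scheme for SDEs driven by
fractional Brownian motions: the rough case. \emph{Ann. Appl. Probab.} 29
(2019), 758--826.

\bibitem{Lo} G. Long. Strong averaging in H\"older norms for SDEs driven by
fractional Brownian motion. arXiv:2612.26177.

\bibitem{Ly} T. Lyons. Differential equations driven by rough signals (I): an
extension of an inequality of L. C. Young. \emph{Math. Res. Lett.} 1 (1994),
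451--464.

\bibitem{NR} D. Nualart and A. R\u{a}\c{s}canu. Differential equations driven
by fractional Brownian motion. \emph{Collect. Math.} 53 (2002), 55--81.

\bibitem{SLWW} K. Song, C. Ling, H. Wang and S. Wang. Singular drifts and
multiplicative fractional noise: Euler and Milstein schemes. arXiv:2612.21290.

\bibitem{Yo} L. C. Young. An inequality of the H\"older type, connected with
Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}
\end{document}
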